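\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\N}{\mathbb N}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\toba}}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\begin{document}

\title[Two theorems on the restricted Jordan plane]
{On the pre-Nichols algebras and the double of the restricted Jordan plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Pe\~na Pollastri classified, in odd characteristic, the
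finite-dimensional pre-Nichols algebras covered by the Jordan plane. A short proof of this
theorem is given. It rests on the translation $y\mapsto y+t$ and does not require the
determination of the primitive elements. Their theorem on the simple modules of the Drinfeld
double of the restricted Jordan plane is also proved, without a presentation of the double.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Jordan plane is a basic example of a braided Hopf algebra whose braiding is not diagonal.
In positive characteristic it has a family of finite-dimensional quotients, the smallest of
which is a Nichols algebra.

Fix an algebraically closed field $\ku$ of characteristic $p>2$ and a group
$\Gamma=\langle g\rangle$ of order $p$. Let $V=\ku x\oplus\ku y$ be the Yetter-Drinfeld module
over $\ku\Gamma$ that is concentrated in degree $g$ and has action
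\begin{align*}
g\rightharpoonup x&=x, & g\rightharpoonup y&=y+x.
\end{align*}
The element $yx-xy+\frac12x^2$ of $T(V)$ is primitive and fixed by $g$. Therefore the
\emph{Jordan plane}
\[
\wtoba=T(V)/(yx-xy+\tfrac12x^2)
\]
is a braided Hopf algebra. For $k,\ell\in\N$ put
\[
\cG(k,\ell)=\wtoba/(y^{p^k},x^{p^\ell}).
\]
Cibils, Lauve and Witherspoon \cite[Theorem 3.5]{clw} identified the Nichols algebra
$\toba(V)$ with $\cG(1,1)$. It was named the \emph{restricted} Jordan plane by Andruskiewitsch
and Pe\~na Pollastri \cite{AP}. We give short proofs of both theorems of \cite{AP}, our main
concern being the classification in (1). No result of \cite{AP} is used.

\begin{enumerate}[leftmargin=*]
\item Every finite-dimensional pre-Nichols algebra of $V$ that factorizes through $\wtoba$ is
isomorphic, as a braided Hopf algebra, to exactly one $\cG(k,\ell)$
\cite[Theorem 3.6]{AP}. The original proof, the only earlier one known to us, starts from a
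closed formula for $\Delta(y^n)$ and from the diamond lemma. It computes all invariants and
then all primitive elements of $\wtoba$ and of three families of quotients, imposes the
relations one at a time, and removes a parameter by an identity for Stirling numbers.

\smallbreak
We work instead inside the given algebra $\toba$. Its quotient by $x$ is $\ku[t]/(t^n)$, with
$n$ a power of $p$, and coacts on $\toba$ by $x\mapsto x$, $y\mapsto y+t$. Only the
polynomials in $x$ are fixed by this translation. As $(y+sx)^n$ is fixed for every $s\in\ku$,
it is a multiple of $x^n$, and a suitable $s$ makes it vanish. This gives the defining
relations. See Lemma \ref{lem:translation} and Theorem \ref{th:prenichols}.

\smallbreak
Studying a connected Hopf algebra through the coaction of a quotient is a classical idea, see
Milnor and Moore \cite{MM}. The change of variable $y\mapsto y+sx$ comes from
\cite[Lemma 3.5]{AP}, although here $s$ need not be computed.

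\medbreak
\item The Drinfeld double $D(H)$ of $H=\toba(V)\#\ku\Gamma$ has $p$ simple modules, of
dimensions $1,\dots,p$ \cite[Theorem 1.11]{AP}. The two proofs in \cite{AP} start from
presentations of $H^*$ and $D(H)$. One continues with the restricted representations of
$\mathfrak{sl}_2$, the other with Verma modules. Presentations and exact sequences are also
the tools for the related doubles in \cite{AP2,ABDF,Lai}.

\smallbreak
We find the simple modules inside $H$, where a single commutator gives their dimensions. This
way of realizing simple Yetter-Drinfeld modules is due to Radford \cite{Ra}, see also
\cite[Theorem 2.5]{BPW}. Our contribution is only its application to $H$, and we prove the
case that we need. See Lemma \ref{lem:orbit} and Theorem \ref{th:simple}.
\end{enumerate}

\subsection*{Conventions}
We write $\N=\{1,2,\dots\}$ and $(\ad a)(b)=[a,b]=ab-ba$. Recall that $\ad(a^p)=(\ad a)^p$,
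since left and right multiplications commute. For a Hopf algebra $K$, with counit
$\varepsilon$ and antipode $\Ss$, the category of left Yetter-Drinfeld modules is $\yd{K}$.
Statements of \cite{AP} are numbered as in the arXiv version.

\section{Pre-Nichols algebras covered by the Jordan plane}

\subsection{The algebras $\cG(k,\ell)$}
Being an Ore extension of $\ku[x]$, the algebra $\wtoba$ is a domain with basis
$(x^iy^j)_{i,j\ge0}$. By the Leibniz rule,
\begin{align}\label{eq:commutator}
[y,x^i]&=-\tfrac i2\,x^{i+1}, & i&\ge0.
\end{align}

\begin{lemma}\label{lem:unique}
The elements $x^p$ and $y^p$ are central in $\wtoba$, and $\dim\cG(k,\ell)=p^{k+\ell}$. The
algebras $\cG(k,\ell)$, $k,\ell\in\N$, are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
By \eqref{eq:commutator}, $[y,x^p]=0$ and
$[y^p,x]=(\ad y)^p(x)=(-\frac12)^p\,p!\,x^{p+1}=0$. So $x^p$ and $y^p$ are central, and the
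ideal $(y^{p^k},x^{p^\ell})$ is spanned by the $x^iy^j$ with $i\ge p^\ell$ or $j\ge p^k$.
This gives the dimension. The largest commutative quotient of $\cG(k,\ell)$ is
$\ku[x,y]/(x^2,y^{p^k})$, of dimension $2p^k$. Thus the algebra determines both $k+\ell$
and $k$.
\end{proof}

\subsection{The translation}\label{subsec:translation}
A \emph{pre-Nichols algebra of $V$ that factorizes through $\wtoba$} is a graded braided Hopf
algebra quotient $\toba=\wtoba/I$ with $\toba^1=V$. The ideal $I$ is stable under $g$,
because the braiding descends to $\toba$ and $c(x\ot a)=(g\rightharpoonup a)\ot x$. The
comultiplication of $\toba$ is an algebra map for the product on $\toba\ot\toba$ given by
\begin{align}\label{eq:product}
(a\ot b)(a'\ot b')&=a\,(g^d\rightharpoonup a')\ot bb', & b&\in\toba^d.
\end{align}

We need the classical case of one generator.

\begin{lemma}\label{lem:rank-one}
If $\ku[t]/(t^n)$, $n\ge2$, is a bialgebra with $t$ primitive, then $n=p^k$ for some $k\in\N$.
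\end{lemma}

\begin{proof}
From $(t\ot1+1\ot t)^n=0$ we get $\binom ni=0$ in $\ku$ for $0<i<n$. Write $n=p^kr$ with
$p\nmid r$. Since $(1+X)^n=(1+X^{p^k})^r$, we have $\binom n{p^k}=r\ne0$ in $\ku$. Hence
$n=p^k$.
\end{proof}

Assume now that $\dim\toba<\infty$. Let $A\subseteq\toba$ be the subalgebra generated by $x$.
As $yx=x(y-\frac12x)$, the ideal generated by $x$ is $x\toba$. Let
$\pi\colon\toba\to C=\toba/x\toba$ be the projection and $t=\pi(y)$. Since $x$ is primitive
and fixed by $g$, both $A$ and $C$ inherit the comultiplication and the action of $g$. This
action is trivial on both, so they are ordinary bialgebras. Each is graded,
finite-dimensional and generated by a nonzero primitive element of degree one. By
Lemma \ref{lem:rank-one} there are $k,\ell\in\N$ such that
\begin{align}\label{eq:AC}
A&=\ku[x]/(x^m),\quad m=p^\ell, & C&=\ku[t]/(t^n),\quad n=p^k.
\end{align}

We identify the ordinary tensor product of algebras $C\ot\toba$ with $\toba[t]/(t^n)$, where
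$t$ is central. Since $\pi(g\rightharpoonup a)=\pi(a)$ for all $a\in\toba$, the map
$\pi\ot\id$ carries the product \eqref{eq:product} to the ordinary one. Thus
$\tau=(\pi\ot\id)\Delta$ is an algebra map, the \emph{translation}:
\begin{align*}
\tau\colon\toba&\to\toba[t]/(t^n), & \tau(x)&=x, & \tau(y)&=y+t.
\end{align*}

\begin{lemma}\label{lem:translation}
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{it:free} The elements $1,y,\dots,y^{n-1}$ form a basis of $\toba$ as a left
$A$-module. In particular $\dim\toba=mn$.
\item\label{it:fixed} If $b\in\toba$ and $\tau(b)=b$, then $b\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:AC}, $\toba=\sum_{j<n}\ku y^j+x\toba$. Iterating and using $x^m=0$, we get
$\toba=\sum_{j<n}Ay^j$. Now let $b=\sum_{j=0}^da_jy^j$, where $a_j\in A$, $a_d\ne0$ and
$d<n$. The coefficient of $t^d$ in
\[
\tau(b)=\sum_{j=0}^da_j(y+t)^j
\]
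is $a_d$. Hence $b\ne0$, which proves \ref{it:free}. Moreover $\tau(b)=b$ forces $d=0$, which
proves \ref{it:fixed}.
\end{proof}

\subsection{The classification}

\begin{theorem}[{\cite[Theorem 3.6]{AP}}]\label{th:prenichols}
Let $\toba$ be a finite-dimensional pre-Nichols algebra of $V$ that factorizes through
$\wtoba$. There is a unique pair $(k,\ell)\in\N^2$ such that $\toba\simeq\cG(k,\ell)$ as
braided Hopf algebras.
\end{theorem}

\begin{proof}
Keep the notation of \S\ref{subsec:translation} and let $s\in\ku$. As $t$ is central and $n$
is a power of $p$,
\[
\tau\big((y+sx)^n\big)=(y+sx+t)^n=(y+sx)^n+t^n=(y+sx)^n.
\]
By Lemma \ref{lem:translation} \ref{it:fixed}, $(y+sx)^n\in A\cap\toba^n=\ku x^n$.

It follows that $(y+sx)^n=0$ for some $s$. This is clear if $x^n=0$. Otherwise choose a linear
form $f$ on $\toba$ with $f(x^n)=1$. Then $f\big((y+sx)^n\big)$ is a monic polynomial of
degree $n$ in $s$, and any of its roots will do.

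Fix such an $s$. The map $x\mapsto x$, $y\mapsto y+sx$ is an automorphism of the
Yetter-Drinfeld module $V$ and fixes $yx-xy+\frac12x^2$, so it induces an automorphism of the
braided Hopf algebra $\wtoba$. Composing it with the projection, we obtain a surjective map of
braided Hopf algebras $\wtoba\to\toba$ that kills $y^n$ and $x^m$. Its kernel is exactly
$(y^n,x^m)$, because $\dim\cG(k,\ell)=mn=\dim\toba$. Thus $\toba\simeq\cG(k,\ell)$. The pair
$(k,\ell)$ is unique by Lemma \ref{lem:unique}.
\end{proof}

\subsection{Existence}
The converse was not needed above. We include it to complete the classification.

\begin{prop}\label{prop:existence}
For all $k,\ell\in\N$, $\cG(k,\ell)$ is a pre-Nichols algebra of $V$.
\end{prop}

\begin{proof}
It suffices to show that $x^{p^\ell}$ and $y^{p^k}$ are primitive and fixed by $g$ in
$\wtoba$. If a homogeneous element $z$ has these two properties, then so does $z^p$, since
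$z\ot1$ and $1\ot z$ commute. So only $y^p$ has to be considered.

By \eqref{eq:commutator}, $(y+x)x^2=x^2y$. Hence $(y+x)^px^2=x^2y^p=y^px^2$, and cancelling
$x^2$ gives $g\rightharpoonup y^p=y^p$.

By Jacobson's formula \cite[Chapter V, \S7]{J}, two elements $a,b$ of a $\ku$-algebra satisfy
$(a+b)^p=a^p+b^p$ whenever $(\ad(\lambda a+b))^{p-1}(a)=0$, where $\lambda$ is a central
indeterminate. Take $a=y\ot1$ and $b=e_0$, where $e_i=x^i\ot y$. By \eqref{eq:commutator} and
\eqref{eq:product},
\begin{align*}
[e_i,e_j]&=0, & [a,e_i]&=-\tfrac{i+2}2\,e_{i+1}.
\end{align*}
So $\ad(\lambda a+b)$ sends $a$ to $e_1$, each $e_i$ to a multiple of $e_{i+1}$, and
$e_{p-2}$ to $0$. Therefore $\Delta(y^p)=(a+b)^p=y^p\ot1+1\ot y^p$.
\end{proof}

\begin{remark}\label{rem:clw}
The presentation of $\toba(V)$ in \cite{clw} has not been used, and in fact it follows.
Indeed, $\cG(1,1)$ has dimension $p^2$ and maps onto $\toba(V)$ by
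Proposition \ref{prop:existence}. Then Theorem \ref{th:prenichols} applies to $\toba(V)$ and
gives $\dim\toba(V)\ge p^2$. Another short proof of this presentation, through the
Nichols-Zoeller theorem, is in \cite{NW}.
\end{remark}

\section{Simple modules of the double}

\subsection{The bosonization}
Since $\toba(V)=\cG(1,1)$, the Hopf algebra $H=\toba(V)\#\ku\Gamma$ has basis
$(x^iy^jg^k)_{0\le i,j,k<p}$. Here $g$ is group-like and
\begin{align*}
gx&=xg, & gy&=(y+x)g, & \Delta(v)&=v\ot1+g\ot v,\quad v\in V.
\end{align*}
Moreover $H$ is a finite-dimensional graded Hopf algebra with $H^0=\ku\Gamma$. This has two
consequences.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item\label{it:local} Every nonzero finite-dimensional $H$-module maps onto the trivial module
$\ku$. Indeed the ideal $H^{>0}$ is nilpotent and $(g-1)^p=0$, so $\ku$ is the only simple
module.
\item\label{it:pointed} Every nonzero left coideal of $H$ contains some $g^k$. Indeed the
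coradical of $H$ is $\ku\Gamma$, so the coideal contains $a\ne0$ with $\Delta(a)=g^k\ot a$ for
some $k$, and then $a=\varepsilon(a)g^k$.
\end{enumerate}

\subsection{The adjoint action}
The category of $D(H)$-modules is equivalent to $\yd H$ by a functor that preserves the
underlying vector spaces. This holds for every finite-dimensional Hopf algebra, see
\cite[\S10.6]{Mo}. An object of $\yd H$ is a left module and left comodule $M$ such that
\begin{align}\label{eq:yd}
\delta(h\cdot w)&=h_{(1)}w_{(-1)}\Ss(h_{(3)})\ot h_{(2)}\cdot w_{(0)}, & h\in H,\ w&\in M.
\end{align}
One such object is $H$, with coaction $\Delta$ and adjoint action
$h\triangleright a=h_{(1)}a\Ss(h_{(2)})$. By \eqref{eq:yd}, it has the subobjects
\begin{align*}
L_k&=H\triangleright g^k, & k&\in\fp.
\end{align*}

\begin{lemma}\label{lem:orbit}
Let $0\le r<p$ with $r\equiv-2k\pmod p$. Then $(x^ig^k)_{0\le i\le r}$ is a basis of $L_k$.
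\end{lemma}

\begin{proof}
We have $g\triangleright a=gag^{-1}$ and $v\triangleright a=va-gag^{-1}v$ for $v\in V$. So $g$
fixes $x^ig^k$ and $x$ kills it. By \eqref{eq:commutator} and $g^ky=(y+kx)g^k$,
\[
y\triangleright x^ig^k=yx^ig^k-x^i(y+kx)g^k=\tfrac{r-i}2\,x^{i+1}g^k.
\]
The coefficient is nonzero for $0\le i<r$ and vanishes for $i=r$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.11]{AP}}]\label{th:simple}
Up to isomorphism $D(H)$ has exactly $p$ simple modules, namely the $L_k$, $k\in\fp$. Their
dimensions are $1,2,\dots,p$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:orbit}, the $L_k$ have the distinct dimensions $1,\dots,p$, and
$L_k\cap\Gamma=\{g^k\}$. By \ref{it:pointed}, a nonzero subobject of $L_k$ contains the
generator $g^k$. So $L_k$ is simple.

Conversely let $M\in\yd H$ be simple, hence finite-dimensional. By \ref{it:local} there is a
nonzero $H$-linear map $\varphi\colon M\to\ku$. Define $\Phi\colon M\to H$ by
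$\Phi(w)=w_{(-1)}\varphi(w_{(0)})$. It is colinear by coassociativity, and it is $H$-linear
because \eqref{eq:yd} gives
\[
\Phi(h\cdot w)=h_{(1)}w_{(-1)}\Ss(h_{(3)})\,\varepsilon(h_{(2)})\,\varphi(w_{(0)})
=h\triangleright\Phi(w).
\]
Also $\varepsilon\Phi=\varphi\ne0$, so $M\simeq\Phi(M)$. By \ref{it:pointed}, $\Phi(M)$
contains some $g^k$. Being simple, it equals $L_k$.
\end{proof}

\end{document}
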